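# Twisted sheaves on Enriques surfaces and Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moduli spaces of sheaves twisted by the nontrivial Brauer class on an arbitrary complex Enriques surface. For every primitive Mukai vector of positive rank and a generic polarization, we decide when the moduli space is nonempty and determine its singularities. In ranks congruent to 2 modulo 4, which include Reede's twisted Picard schemes, the positive-dimensional moduli spaces are irreducible, and the smooth ones are simply connected Calabi–Yau manifolds. They doubly cover connected Lagrangian fixed loci, whose Betti numbers we compute. In dimension at least 4 they are not deformation equivalent to the Calabi–Yau covers of Hilbert schemes of Enriques surfaces.

## 1. Introduction

Let $X$ be a complex Enriques surface, $q:Y\to X$ its K3 cover and $\iota$ the covering involution. The nontrivial class in $\mathrm{Br}(X)=\mathbb Z/2$ is represented by a quaternion algebra $\mathcal A$. Torsion-free $\mathcal A$-modules of rank one, or equivalently twisted sheaves of rank two, with Mukai vector $v$ have a projective moduli space $M$ [HS].

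### Previous results

- Reede [R1] showed that for very general $X$ the space $M$ is smooth, and is an étale double cover of a Lagrangian in a moduli space of twisted sheaves on $Y$.
- In [R2] he treated surfaces with $q^*[\mathcal A]=0$ and $\mathrm{NS}(Y)=q^*\mathrm{NS}(X)\oplus\mathbb Z\ell$. If $0<2v^2+8<-\ell^2$, then $M$ is nonempty and smooth, it is an étale double cover of the fixed locus of an antisymplectic involution of a hyperkähler manifold, and locally projective modules are dense. Outside this range he gave the bound $\dim\mathrm{Sing}\,M<\frac12(\dim M+3)$.
- Van Bree and Wang [BW] proved that in rank two and expected dimension $2n$, the virtual Euler characteristic of $M$ is $2\chi_{\rm top}(X^{[n]})$. They ask whether twisted moduli spaces are always smooth of the expected dimension, whether they are empty in odd expected dimension, and what happens when the determinant is fixed.

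### Notation

Put $N=\mathrm{Num}(X)$. Choose a marking
$$H^2(Y,\mathbb Z)=L=N\oplus N\oplus U,\qquad \iota(x,y,z)=(y,x,-z),\qquad q^*D=(D,D,0).$$
Let $L^-$ be the anti-invariant sublattice, $e,f$ the standard basis of the hyperbolic plane $U$, and $\varepsilon=e+f$. By [Be1, Propositions 3.5 and 5.3] there is $\beta\in H^2(X,\mu_2)$ with $q^*\beta=\varepsilon \bmod 2$. It is unique up to the class of $\omega_X$, and it represents the nontrivial Brauer class.

A *twisted sheaf* on $X$ or $Y$ is a coherent sheaf of weight one on the gerbe $\beta$ or $q^*\beta$. It has a rational Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}}$, and $\chi(E,E')=-\langle v(E),v(E')\rangle$. The two choices of $\beta$ give equivalent categories with the same Mukai vectors. Passing to $\mathcal A$-modules changes Mukai vectors by an isometry.

By Lemma 2.1, Mukai vectors on $X$ lie in
$$\Lambda=\{(2a,D,b/4):\ a,b\in\mathbb Z,\ a\equiv b \bmod 2,\ D\in N\},\qquad (2a,D,b/4)^2=D^2-ab .$$
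Fix a primitive $v=(2a,D,b/4)\in\Lambda$ of rank $r=2a>0$. Note that $v^2$ is odd exactly when $r\equiv2\bmod 4$.

Fix an ample $H\in N$ that is *generic*: $H\cdot\xi\ne0$ for all $\xi\in N$ with $0<-\xi^2\le r^2(v^2+r^2)$. Let $M$ be the moduli space of Gieseker $H$-semistable twisted sheaves with vector $v$. It carries the involution $\tau(E)=E\otimes\omega_X$. For $r=2$ every vector is primitive and every torsion-free sheaf is stable, so $M$ does not depend on $H$.

Finally, put
$$\Sigma(v)=\{\ell\in L^-:\ \ell\equiv q^*D+a\varepsilon \bmod 2L,\quad \ell\cdot\varepsilon\equiv a+b \bmod 4,\quad \ell^2\ge-2v^2-8\}$$
and $S(v)=\Sigma(v)\cap \mathrm{NS}(Y)$. The set $S(v)$ is finite, because $L^-\cap\mathrm{NS}(Y)$ is negative definite.

### New results

**Theorem A.** *Let $X$ be any complex Enriques surface.*

1. *$M$ is nonempty exactly in the following cases: $v^2>0$; $v^2=0$ and $D\notin 2N$; $v^2=-1$; $v^2=-2$ and $S(v)\neq\emptyset$.*
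2. *Let $v^2\ge-1$. Then $M$ is a local complete intersection of pure dimension $v^2+1$, and it is smooth if and only if $S(v)=\emptyset$. Its singular locus is a disjoint union of hyperkähler manifolds $Z_\ell$ of $K3^{[k]}$-type (points if $k=0$), indexed by $\ell\in S(v)/\pm1$. Along $Z_\ell$, the space $M$ is analytically locally*
$$\mathbb C^{2k}\times\{z_1^2+\dots+z_c^2=0\},\qquad k=1+\frac{2v^2+\ell^2}{8},\quad c=\frac{2v^2-\ell^2}{4}\ge1 .$$
3. *Let $v^2\ge-1$ and $S(v)=\emptyset$. Then the moduli space $W$ of $q^*H$-semistable twisted sheaves on $Y$ with vector $q^*v$ is a hyperkähler manifold. The map $q^*$ identifies $M/\tau$ with the fixed locus $F$ of the antisymplectic involution $\sigma=\iota^*$ of $W$, and $M\to F$ is an étale double cover.*

A *Calabi–Yau manifold* here is a simply connected projective manifold with trivial canonical bundle and $h^{p,0}=0$ for $0<p<\dim$.

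**Theorem B.** *Let $r\equiv 2\bmod 4$ and $v^2=2n-1\ge1$.*

1. *For every $X$, the space $M$ is an irreducible normal variety of dimension $2n$ with trivial canonical sheaf, and $\dim\mathrm{Sing}\,M\le n$.*
2. *If $S(v)=\emptyset$, then $M$ is a Calabi–Yau manifold. Hence $F$ is connected and $\pi_1(F)=\mathbb Z/2$.*
3. *If $S(v)=\emptyset$, then $H^*(F,\mathbb Q)$ is spanned by algebraic classes, and $b_i(F)=b_i(X^{[n]})$ for all $i$.*
4. *Let $n\ge2$. For very general $X$, the manifold $M$ is not rationally dominated by a product of varieties of dimension at most $2n-2$. No smooth $M$ is deformation equivalent, through smooth projective families, to the universal cover of the Hilbert scheme of $n$ points on an Enriques surface.*

The universal covers in (4) are the Calabi–Yau manifolds of Oguiso and Schröer [OS]. Part (4) contrasts with the untwisted case, where moduli spaces with primitive vector of odd rank and fixed determinant are birational to Hilbert schemes [NY, Bk].

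**Corollary C.** *Let $r=2$ and let $X$ be arbitrary. Then $v^2$ is odd, and $M\neq\emptyset$ if and only if $v^2\geq-1$. Locally free sheaves are dense in $M$, and all sheaves in $M$ have the same determinant. For $v^2=-1$, the space $M$ is two reduced points if $S(v)=\emptyset$, and is $\operatorname{Spec}\mathbb C[z]/(z^2)$ otherwise.*

Reede's inequality implies $S(v)=\emptyset$, and our $\sigma$ is his involution under Morita equivalence. So these results contain his main theorem. They replace its hypotheses by a necessary and sufficient condition and identify the resulting manifolds.

They also answer the questions of [BW]. In rank two, $M$ always has the expected dimension, but for every $v$ with $v^2\geq -1$ it is singular on some surfaces (§4). One of the two fixed-determinant spaces is all of $M$, and the other is empty. Odd-dimensional moduli spaces do not occur in rank two, but they do occur in ranks divisible by four. We do not address irreducibility in those ranks.

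### Sources of the methods

For untwisted sheaves, singular points were identified as pushforwards by Kim [Ki], and their quadratic equations were studied by Yamada [Ya]. Proving existence by specialization is in the spirit of [PPZ]. Proposition 5.1 adapts the diagonal argument of Mukai, Markman [M1] and Kaledin–Lehn–Sorger [KLS]. Section 6 refines the method of Oberdieck used in [BW], replacing the topological Lefschetz formula by the holomorphic one. The Hodge-theoretic obstruction in §7 goes back to Deligne [De] and Schoen [Sc]. The main new tool is a degeneration of $M$ with exactly one node.

## 2. Preliminaries

Topologically, the gerbe $q^*\beta$ carries a weight-one line bundle with $c_1=\varepsilon/2$. Hence Mukai vectors of twisted sheaves on $Y$ lie in the twisted Mukai lattice
$$\widetilde H=\exp(\varepsilon/2)\,H^*(Y,\mathbb Z)=\Big\{(\rho,x,t):\ \rho\in\mathbb Z,\ \ x-\tfrac{\rho}{2}\varepsilon\in L,\ \ t-\tfrac12 x\cdot\varepsilon+\tfrac{\rho}{4}\in\mathbb Z\Big\}.$$
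This lattice is preserved by $\iota$, and it inherits its Hodge structure from $H^*(Y,\mathbb Q)$.

**Lemma 2.1.** *We have $\widetilde H^\iota=q^*\Lambda$. In particular, Mukai vectors on $X$ lie in $\Lambda$. The lattice $\Lambda$ is unimodular of signature $(2,10)$.*

*Proof.* If $(\rho,x,t)\in\widetilde H$ is invariant, the $U$-component of $x$ vanishes. So $\rho=2a$ is even and $x=q^*D$ with $D\in N$. The last condition then says $t=b/2$ with $b\equiv a \bmod 2$. The vectors $(2,0,\pm\frac14)$ are orthogonal and have squares $\mp1$, so $\Lambda\cong N\oplus\langle1\rangle\oplus\langle-1\rangle$. ∎

For $\ell\in L^-$ put $w_\ell=\frac12\big(q^*v+(0,\ell,0)\big)$. Then
$$\iota w_\ell=w_{-\ell},\qquad w_\ell^2=\frac{2v^2+\ell^2}{4},\qquad \langle w_\ell,w_{-\ell}\rangle=\frac{2v^2-\ell^2}{4}.$$
The two congruences defining $\Sigma(v)$ say that $w_\ell\in\widetilde H$, and the inequality says that $w_\ell^2\ge-2$. Since $w_\ell+\iota w_\ell=q^*v$ is primitive, every $\ell\in\Sigma(v)$ is nonzero and has $w_\ell$ primitive.

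We define stability using the polynomial $\int \mathrm{ch}(E)\exp(mH)\,\mathrm{td}$, with $q^*H$ in place of $H$ on $Y$. A sheaf $E$ is semistable if and only if $q^*E$ is, because the Harder–Narasimhan filtration descends. The same holds for slope semistability.

**Lemma 2.2.**

1. *Every $\eta\in\mathrm{NS}(Y)$ with $\eta\cdot q^*H=0$ and $-\eta^2\le\frac12r^2(v^2+r^2)$ lies in $L^-$.*
2. *Every semistable twisted sheaf on $X$ with vector $v$ is stable.*
3. *If $S(v)=\emptyset$, every semistable twisted sheaf on $Y$ with vector $q^*v$ is stable.*

*Proof.* (1) Write $\eta+\iota\eta=q^*\xi$, so that $\xi\cdot H=0$. The orthogonal complement of $q^*H$ in $\mathrm{NS}(Y)$ is negative definite, so $-2\xi^2\le-4\eta^2$. Genericity of $H$ gives $\xi=0$.

For the other parts, let $G$ be slope semistable with vector $q^*v$. Let $G'\subset G$ have the same slope and rank $0<r'<r$. The discriminant of $G$ is $2(v^2+r^2)$. Bogomolov's inequality, applied as in [HL, Theorem 4.C.3], shows that the integral class $\eta=rc_1(G')-r'c_1(G)$ satisfies the hypotheses of (1). So $\eta\in L^-$. If $G'$ also has the same reduced Hilbert polynomial as $G$, then
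$$v(G')=\tfrac{r'}{r}\,q^*v+(0,\eta/r,0).$$

(2) If $G'\subset G$ is pulled back from $X$, then $\eta$ is also invariant, so $\eta=0$. The displayed equality then contradicts the primitivity of $v$.

(3) If $G$ is strictly semistable, choose $G'$ stable with the same reduced Hilbert polynomial. Then $\frac{2r'}{r}q^*v=v(G')+\iota v(G')$ lies in $\widetilde H$, so $r'=r/2$. Thus $v(G')=w_\ell$ for some algebraic $\ell\in L^-$. Stability gives $w_\ell^2\ge-2$, so $\ell\in S(v)$. ∎

The proof shows that on $X$, subsheaves of the same slope have the same $c_1/\mathrm{rk}$. So $M$ is unchanged if the Hilbert polynomial is twisted by a vector bundle, as in [Yo].

We use the following theorem on twisted K3 surfaces.

**(K)** *Let $w\in\widetilde H$ be primitive and algebraic, of positive rank, with $w^2\ge-2$. Suppose that no sheaf with vector $w$ is strictly semistable. Then the moduli space $M_Y(w)$ is a nonempty projective hyperkähler manifold of $K3^{[k]}$-type, where $2k=w^2+2$. If $w^2=0$, the Mukai homomorphism is a Hodge isometry $w^\perp/w\cong H^2(M_Y(w),\mathbb Z)$.*

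For general polarizations this is [Yo, §3]. For an arbitrary polarization, Gieseker stability agrees with a Bridgeland stability condition near the large volume limit ([Br, §14], [To, §6], [BM, §2]). In the absence of strictly semistable objects, this condition can be made generic without changing the moduli space, and [BM, Theorem 3.6] applies.

## 3. Local structure

Let $E\in M$. By Serre duality, $\mathrm{Ext}^2(E,E)=\mathrm{Hom}(E,\tau E)^\vee$. If $E\not\cong\tau E$ this group vanishes, and $M$ is smooth of dimension $v^2+1$ at $E$. Otherwise it has dimension one.

**Lemma 3.1.** *The fixed locus of $\tau$ is the disjoint union of the nonempty subvarieties $Z_\ell=q_*M_Y(w_\ell)\cong M_Y(w_\ell)$, for $\ell\in S(v)/\pm1$.*

*Proof.* An isomorphism $\theta:E\to E\otimes\omega_X$ can be scaled so that $\theta^2=1$. It then makes $E$ a module over $q_*\mathcal O_Y=\mathcal O_X\oplus\omega_X$. Thus $E=q_*B$ and $q^*E=B\oplus\iota^*B$. Since $q_*$ is exact and preserves Hilbert polynomials, $B$ is stable. Hence $v(B)=w_\ell$ with $\ell\in S(v)$.

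Conversely, let $\ell\in S(v)$ and let $B$ be semistable with vector $w_\ell$. Then $q^*q_*B=B\oplus\iota^*B$ is semistable, so $q_*B$ is semistable. By Lemma 2.2 it is stable, and therefore $B$ is stable. So (K) applies to $w_\ell$.

The sheaf $q_*B$ determines the pair $\{B,\iota^*B\}$, whose members have the distinct vectors $w_{\pm\ell}$. The differential of $q_*$ is the inclusion of a direct summand. So $q_*:M_Y(w_\ell)\to M$ is a closed embedding. The images for $\ell$ and $\ell'$ coincide if $\ell'=\pm\ell$ and are disjoint otherwise. ∎

*Proof of Theorem A(2).* Let $E=q_*B\in Z_\ell$. Split $V=\mathrm{Ext}^1(E,E)=\mathrm{Ext}^1(q^*E,q^*E)^\iota$ into its diagonal and off-diagonal parts
$$V_+\cong\mathrm{Ext}^1(B,B),\qquad V_-\cong\mathrm{Ext}^1(B,\iota^*B).$$
The sheaves $B$ and $\iota^*B$ are stable and non-isomorphic, with the same Hilbert polynomial. So $\dim V_+=w_\ell^2+2=2k$ and $\dim V_-=\langle w_\ell,w_{-\ell}\rangle=c$. No algebraic $(-2)$-class is orthogonal to an ample class, so $\ell^2\le-4$. Since $v^2\ge -1$, this gives $c\ge1$.

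The Serre pairing $Q(x,y)=\mathrm{tr}(\theta xy)\in H^2(X,\omega_X)$ on $V$ is nondegenerate. Since $q^*\theta=\mathrm{diag}(1,-1)$, the map $\theta$ commutes with $V_+$ and anticommutes with $V_-$. Graded symmetry of the trace gives
$$Q(x,y)=-\mathrm{tr}(y\theta x)=\mp Q(y,x)\qquad\text{for } y\in V_\pm .$$
So $V_+$ and $V_-$ are orthogonal, and $Q$ is alternating on $V_+$ and symmetric on $V_-$. The quadratic form $Q(x,x)$ therefore has rank $c$.

The germ $(M,E)$ is cut out in $V$ by one equation, whose quadratic part is the Yoneda square $Q(x,x)$ up to a nonzero scalar. By the splitting lemma, the equation can be written as
$$z_1^2+\dots+z_c^2+h(y_1,\dots,y_{2k}).$$
The points where the tangent space has dimension $\dim V$ form the set $\{z=0,\ h=dh=0\}$. This set contains the $2k$-dimensional germ of $Z_\ell$. Hence $h=0$. ∎

*Proof of Theorem A(3).* By Lemma 2.2 and (K), $W$ is hyperkähler. The involution $\sigma$ is antisymplectic because $\iota$ is, so $F$ is smooth and Lagrangian. A simple invariant sheaf admits a $\mathbb Z/2$-linearization and descends to $X$. So $q^*:M\to F$ is surjective. Its fibres are the free $\tau$-orbits, since $q_*q^*E=E\oplus\tau E$. It is étale since $\mathrm{Ext}^1(E,E)=\mathrm{Ext}^1(q^*E,q^*E)^\iota$. ∎

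For $r=2$ the description of $M/\tau$ holds for every ample $H$, with $W$ replaced by its stable locus. Indeed $q^*E$ is polystable and simple, hence stable.

## 4. Deformations and existence

We use the period theory of Enriques surfaces [BHPV, Chapter VIII]. Let $\mathcal P$ be the component of $\{[\omega]\in\mathbb P(L^-_{\mathbb C}):\omega^2=0,\ \omega\cdot\bar\omega>0\}$ containing the period of $X$. Let $\mathcal P_H\subset\mathcal P$ be the open set of periods of marked Enriques surfaces on which $H$ is ample. By the Torelli theorem, $t\in\mathcal P_H$ determines such a marked surface $X_t$, with cover $Y_t$ and moduli space $M_t$.

Call $\lambda\in L^-$ *excluded* if $\lambda^2=-2$, or if $\lambda^2=-4$ and $\lambda\in(1-\iota)L$. A point of $\mathcal P$ orthogonal to no excluded vector is the period of an Enriques surface. This surface has no $(-2)$-curve, since a preimage $C\sqcup\iota C$ would give the excluded class $C-\iota C$. So $H$ is ample on it, after changing the sign of the marking if necessary.

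Thus $\mathcal P_H$ contains the complement of a locally finite union of hyperplanes, and is connected. We also obtain:

$(*)$ *If $\lambda\in L^-$ is primitive, not excluded, and has $\lambda^2<0$, then a very general $t\in\mathcal P\cap\lambda^\perp$ lies in $\mathcal P_H$ and satisfies $L^-\cap\mathrm{NS}(Y_t)=\mathbb Z\lambda$.*

The hyperplanes $\ell^\perp$ with $\ell\in\Sigma(v)$ are also locally finite, because $\ell^2$ is bounded below. Their complement $\mathcal P^\circ\subset\mathcal P_H$ is therefore open, dense and connected. It is the locus where $S(v)=\emptyset$.

Near each point, $\mathcal P_H$ is the base of a Kuranishi family. This family is induced by an algebraic polarized family, over which $\beta$ extends after an étale base change. So, locally on $\mathcal P_H$, the spaces $M_t$ are the fibres of a projective relative moduli space $\mathcal M$ ([Yo, §2], or [Si, Theorem 4.7] applied to an Azumaya algebra). The involution $\tau$ acts on $\mathcal M$.

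Suppose $v^2\ge-1$. At a point $E$, the space $\mathcal M$ is cut out in $\mathcal P_H\times\mathrm{Ext}^1(E,E)$ by $\dim\mathrm{Ext}^2(E,E)\le1$ equations. When there is an equation, it is nonzero on the fibre by Theorem A(2). Hence **$\mathcal M$ is flat and proper over the base, and smooth over $\mathcal P^\circ$**. In particular, whether $M_t$ is empty does not depend on $t\in\mathcal P_H$.

*Proof of Theorem A(1).* A stable sheaf has $-v^2=\chi(E,E)\le2$, and equality forces $E\cong\tau E$. With Lemma 3.1, this settles the case $v^2\le-2$.

Let $v^2\geq-1$. To prove existence, it suffices by Lemma 3.1 to find $\ell\in\Sigma(v)$ that is a multiple of a vector as in $(*)$.

*Case 1: $a$ is odd.* For $j\equiv ab\bmod 4$ put
$$\ell_j=(D,-D,e+jf).$$
This vector is primitive. It satisfies both congruences, since $1+ab\equiv a+b\bmod4$. For $j=ab-2D^2-4$ its square is $-2v^2-8\le-6$, as required.

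*Case 2: $a$ is even and $D\notin2N$.* For $z\in N$ put
$$y=D+2z,\qquad j=-2-\tfrac12(y^2+v^2),\qquad \ell=(y,-y,2e+jf).$$
Then $j$ is even, $\ell$ is primitive, $\ell\equiv q^*D \bmod 2L$, and $\ell^2=-2v^2-8\le-8$. Moreover
$$\ell\cdot\varepsilon\equiv \tfrac12ab-D^2-2D\cdot z \pmod 4 .$$
As $N$ is unimodular and $D\notin 2N$, we can choose $z$ to make this congruent to the even number $a+b$.

*Case 3: $a$ is even and $D\in2N$.* Primitivity gives $a+b\equiv2\bmod4$, so $8\mid v^2$. If $v^2\ge8$, take $\ell=2(e-2f)$. It has square $-16$ and lies in $\Sigma(v)$. The vector $e-2f$ is not in $(1-\iota)L$, so it is not excluded.

It remains to prove emptiness in Case 3 when $v^2=0$. We may take $t\in\mathcal P^\circ$. Then $W$ is a K3 surface with $H^2(W,\mathbb Z)=(q^*v)^\perp/q^*v$, and the invariant lattice of $\sigma$ is $(v^\perp/v)(2)$. For every $v'=(2a',D',b'/4)\in\Lambda$ we have
$$\langle v,v'\rangle=D\cdot D'-\tfrac12(ab'+a'b)\equiv a'\equiv v'^2\pmod 2 .$$
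So $v^\perp/v$ is even and unimodular of signature $(1,9)$, hence isomorphic to $N$. An antisymplectic involution of a K3 surface with invariant lattice $N(2)$ has no fixed points [Ni, Theorem 4.2.2]. By Theorem A(3), $M=\emptyset$. ∎

**From now on $v^2=2n-1\ge1$**, except in the proof of Corollary C.

**Proposition 4.1.** *Let $\ell$ be the vector of Case 1 with $\ell^2=-2v^2-8$, and let $t_0\in\mathcal P\cap\ell^\perp$ be very general. Let $\mathbb D$ be a small disc centred at $t_0$ and transverse to $\ell^\perp$, with coordinate $s$. Then $\mathcal M_{\mathbb D}$ is smooth, and $\mathcal M_{\mathbb D}\to\mathbb D$ has exactly one critical point. This point is fixed by $\tau$, and near it $s=z_0^2+\dots+z_{2n}^2$ in suitable coordinates.*

*Proof.* By $(*)$, we have $S(v)=\{\pm\ell\}$ at $t_0$. Here $k=0$, so $M_{t_0}$ has a single singular point $E=q_*B$, which is a node. Locally $\mathcal M_{\mathbb D}=\{g(z,s)=0\}$ with $g(z,0)=\sum z_i^2$.

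Suppose $\partial g/\partial s(0,0)=0$. Then $E$ extends over $\mathbb C[s]/(s^2)$, and so does $q^*E=B\oplus\iota^*B$. The obstruction class of a direct sum is the direct sum of the obstruction classes, so $B$ extends. Hence so does the ordinary line bundle $(\det B)^{\otimes2}$, which has class $q^*D+\ell$. This contradicts transversality to $\ell^\perp$.

So $\partial g/\partial s(0,0)\ne0$, and the Morse lemma finishes the proof. ∎

## 5. Connectedness and the Calabi–Yau property

**Proposition 5.1.** *Suppose $S(v)=\emptyset$. Then $M$ is connected, $H^*(F,\mathbb Q)$ is spanned by algebraic classes, and $\mathrm{ch}_i(T_M)=0$ in rational cohomology for odd $i$.*

*Proof.* The rank two vectors of square at least $-1$ generate $\Lambda$, and by Theorem A(1) they are realized by twisted sheaves. Since $\Lambda$ is unimodular, some twisted K-theory class pairs to $1$ with $v$. The argument of [HL, Theorem 4.6.5] then gives a universal twisted sheaf $\mathcal E$ on $M\times X$.

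Let $R\subset H^*(M,\mathbb Q)$ be the subalgebra generated by the Künneth components of $\mathrm{ch}(\mathcal E)$. Its degree zero part is $\mathbb Q\cdot1$. It consists of algebraic classes, because $H^*(X,\mathbb Q)$ does.

Let $\pi:M\times M\times X\to M\times M$ be the projection. Represent $\mathbf R\pi_*\mathbf R\mathcal Hom(\mathcal E_1,\mathcal E_2)$ by a complex of vector bundles
$$A^0\xrightarrow{d_0}A^1\xrightarrow{d_1}A^2 .$$
The class $\kappa=A^1-A^0-A^2$ has rank $2n-1$. By Grothendieck–Riemann–Roch, $c_{2n}(\kappa)\in R\otimes R$.

On fibres, $\ker d_0$ is a line along the diagonal $\Delta$ and is zero elsewhere. By Serre duality, $\operatorname{coker}d_1$ is a line along the graph $\Gamma$ of $\tau$ and is zero elsewhere. The submanifolds $\Delta$ and $\Gamma$ are disjoint and have codimension $2n$.

Choose Hermitian metrics and consider the $C^\infty$ map
$$\phi=d_0+d_1^*:A^0\oplus A^2\to A^1 .$$
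It fails to be injective exactly on $\Delta\sqcup\Gamma$. By the Thom–Porteous formula, $c_{2n}(\kappa)$ is the pushforward from $\mathbb P(A^0\oplus A^2)$ of the Euler class of $\mathcal Hom(\mathcal O(-1),A^1)$. The section defined by $\phi$ vanishes on a copy of $\Delta\sqcup\Gamma$, which has the expected codimension. Hence
$$c_{2n}(\kappa)=\sum_i\big(\mu_i[\Delta_i]+\nu_i[\Gamma_i]\big),\tag{1}$$
where $i$ indexes the components $M_i$ of $M$, and $\mu_i,\nu_i$ are local degrees on transverse slices.

Near $\Delta$, the map $\phi$ is the direct sum of an isomorphism and the holomorphic map $A^0\to\ker d_1$. So $\mu_i>0$. Near $\Gamma$, it is the direct sum of an isomorphism and the complex conjugate of the holomorphic map $(A^2)^\vee\to(\operatorname{coker}d_0)^\vee$. Conjugation preserves the orientation of $\mathbb C^{2n}$, so $\nu_i>0$.

As a correspondence, (1) maps $H^*(M,\mathbb Q)$ into $R$. Applying it to the unit of $M_i$ shows that $\mu_i1_{M_i}+\nu_i1_{\tau M_i}$ is a multiple of $1$. Therefore $M=M_i\cup\tau M_i$ for every $i$.

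Now take a smooth fibre $M_s$ in Proposition 4.1, with $s$ small. Its intersection with a Milnor ball around the node is connected. Since $\tau$ fixes the node, this intersection contains a pair of points $x,\tau x$. So some component of $M_s$ is $\tau$-invariant, and $M_s$ is connected. Since $\mathcal P^\circ$ is connected, every smooth $M_t$ is connected.

Thus (1) acts on $H^*(M,\mathbb Q)^\tau=H^*(F,\mathbb Q)$ as the positive scalar $\mu_1+\nu_1$. It follows that $H^*(F,\mathbb Q)\subset R$.

Finally, $\kappa|_\Delta=T_M-\mathcal O_M$, and $\mathrm{ch}(\mathcal E)^\vee\mathrm{ch}(\mathcal E)\,\mathrm{td}_X$ is concentrated in cohomological degrees divisible by four. Grothendieck–Riemann–Roch gives the last assertion. ∎

**Lemma 5.2.** *Let $p:\mathcal N\to\mathbb D$ be proper and flat, with integral Gorenstein fibres. If the fibres over $s\ne0$ have trivial canonical sheaf, then $\omega_{\mathcal N/\mathbb D}$ is trivial.*

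*Proof.* The sheaf $p_*\omega_{\mathcal N/\mathbb D}$ is torsion-free of rank one, hence free. A generator vanishes nowhere on the fibres over $s\neq0$. Its zero locus is a divisor, so it is either empty or the whole central fibre. In the second case the generator would be divisible by $s$, which is impossible. ∎

*Proof of Theorem B(2).* By Proposition 5.1, $c_1(M)=0$ rationally and $\chi(\mathcal O_F)=1$. So $\chi(\mathcal O_M)=2$. By the Beauville–Bogomolov theorem [Be2], a finite étale cover $\widetilde M$ of $M$, of degree $d$ say, is a product of a torus, Calabi–Yau manifolds and hyperkähler manifolds. Since $\chi(\mathcal O_{\widetilde M})=2d\ne0$, there is no torus factor, and $\widetilde M$ is the universal cover.

It suffices to show that $\widetilde M$ is Calabi–Yau, for then $2d=2$. For $n=1$ it is a K3 surface, so let $n\ge2$. By deformation invariance we may work with a smooth fibre $M_s$ in Proposition 4.1.

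Up to homotopy, $\mathcal M_{\mathbb D}$ is obtained from $M_s$ by attaching a $(2n+1)$-cell. So they have the same finite fundamental group. The universal cover $\mathcal N$ of $\mathcal M_{\mathbb D}$ thus has fibres $\widetilde M_s$ for $s\ne0$. Its central fibre is connected and has only nodes, so it is integral. Lemma 5.2 gives a nowhere vanishing relative volume form $\varphi$.

Near a node, $\varphi=u(z)\,dz_0\wedge\dots\wedge dz_{2n}/ds$ with $u(0)\ne0$. On the vanishing sphere $\delta_s=\sqrt s\cdot S^{2n}$, rescaling gives
$$\int_{\delta_s}\varphi_s=s^{\,n-1/2}\big(C\,u(0)+o(1)\big),\qquad C\neq0 .\tag{2}$$
This is nonzero for small $s\neq0$.

So $[\varphi_s]$ restricts nontrivially to a sphere. It is therefore not a cup product of two classes of positive degree. But the volume form of a nontrivial product is such a cup product, and so is that of a hyperkähler manifold of dimension at least four. Hence $\widetilde M_s$ is Calabi–Yau. ∎

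*Proof of Theorem B(1).* For $\ell\in S(v)$, integrality of $w_\ell^2$ gives $\ell^2\equiv2\bmod4$, so $\ell^2\le-6$. Thus $c\ge n+1$ and $\dim Z_\ell=2n+1-c\le n$. Since $c$ is odd, $c\ge3$, and $M$ is normal by Theorem A(2).

The space $M$ is a flat proper limit of the connected manifolds $M_t$ with $t\in\mathcal P^\circ$. So it is connected, hence irreducible. Lemma 5.2 shows that $\omega_M$ is trivial. ∎

*Proof of Corollary C.* The first assertion follows from Lemma 2.1 and Theorem A(1). If $v^2=-1$, then $\chi(E,E')=1$ for all $E,E'\in M$, so $E'\cong E$ or $E'\cong\tau E$. Theorem A(2) gives the scheme structure.

The determinant is locally constant on $M$, and it is $\tau$-invariant because the rank is even. It is therefore constant, by the previous paragraph and Theorem B(1).

If $E^{\vee\vee}/E$ has length $l\geq1$, then $v(E^{\vee\vee})^2=v^2-4l$. Length $l$ quotients of a rank two bundle form a scheme of dimension $3l$ [HL, Theorem 6.A.1]. By Theorem A, such sheaves $E$ form a locus of dimension at most $(v^2-4l+1)+3l<v^2+1$. Since $M$ has pure dimension $v^2+1$, locally free sheaves are dense. ∎

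## 6. Betti numbers

**Lemma 6.1.** *Let $\sigma$ be an antisymplectic involution of a projective hyperkähler manifold $W$, with fixed locus $F$. Suppose that $\mathrm{ch}(T_F)=\mathrm{ch}(\Omega_F)$ and that all cohomology of $F$ has type $(p,p)$. Then*
$$\sum_{i,j}(-1)^{i+j}y^i\,\mathrm{tr}\big(\sigma^*\mid H^{i,j}(W)\big)=\sum_i b_i(F)\,y^i .$$

*Proof.* Let $x_i$ be the Chern roots of $T_F$. The conormal bundle of $F$ is $T_F$, and $\sigma$ acts on it by $-1$. By hypothesis we may use $-x_i$ as its Chern roots. The holomorphic Lefschetz formula [AS, §4] turns the left side into
$$\int_F\prod_i\frac{x_i}{1-e^{-x_i}}\cdot\frac{(1-ye^{-x_i})(1+ye^{-x_i})}{1+e^{-x_i}}=\int_F\prod_i\frac{x_i(1-y^2e^{-2x_i})}{1-e^{-2x_i}} .$$
There are $\dim F$ factors. So the top-degree part of the integrand equals that of $\prod_i x_i(1-y^2e^{-x_i})/(1-e^{-x_i})$. By Riemann–Roch, the integral is $\sum_p(-y^2)^p\chi(\Omega_F^p)=\sum_p b_{2p}(F)y^{2p}$. ∎

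We use Markman's theorem [M2] in the form given in [Ob, §2.2]. Let $W_1,W_2$ be fine moduli spaces of stable sheaves on K3 surfaces, of dimension greater than two, for primitive vectors $w_1,w_2$ and generic polarizations. Each has a normalized universal Mukai vector $u_i$, which is a sum of Hodge classes and is independent of the universal family. For every isometry $g$ of the complex Mukai lattices with $g(w_1)=w_2$, there is a unique graded ring isomorphism
$$\gamma(g):H^*(W_1,\mathbb C)\to H^*(W_2,\mathbb C)$$
that preserves integrals and satisfies $(\gamma(g)\otimes g)u_1=u_2$. The assignment $\gamma$ respects composition.

*Proof of Theorem B(3).* Algebraicity was shown in Proposition 5.1. The Betti numbers of $F$ are constant over $\mathcal P^\circ$. We take $t$ very general in $\ell_j^\perp$, with $\ell_j$ as in Case 1 of §4 and $j\ll0$. Then $t\in\mathcal P^\circ$ by $(*)$.

The algebraic class $q^*D+\ell_j$ is congruent to $\varepsilon$ modulo $2$. So $Y$ carries a twisted line bundle $P$. By Lemma 2.2(1) and $j\ll0$, the polarization $q^*H$ lies on no wall for $q^*v$. Tensoring with $P^{-1}$ therefore identifies $W$ with a moduli space of ordinary stable sheaves for a generic polarization.

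This moduli space is fine. Indeed $\langle w_{\ell_j},q^*v\rangle=v^2$ is odd, while $\langle q^*\Lambda,q^*v\rangle=2\mathbb Z$. So Markman's theorem applies. We keep using twisted Mukai vectors, which differ from the ordinary ones by the Hodge isometry $\mathrm{ch}(P)$.

The pullback of a universal twisted sheaf by $\sigma\times\iota$ is again universal. By uniqueness, $\sigma^*=\gamma(\iota)$. Let $h(z)$ act on each $H^{i,j}$ by $z^{i-j}$. Since the universal class is a sum of Hodge classes, uniqueness also gives $h_W(z)=\gamma(h_Y(z))$. Both statements hold equally for $Y^{[2n]}$ with the involution $\iota^{[2n]}$.

The vectors $q^*v$ and $(1,0,1-2n)$ are invariant and have square $4n-2$. By Witt's theorem, there is an isometry $g$ of $H^*(Y,\mathbb C)$ that maps the first to the second and is the identity on $L^-_{\mathbb C}$. It commutes with $\iota$ and with $h_Y(z)$. Hence
$$\gamma(g):H^*(W,\mathbb C)\to H^*(Y^{[2n]},\mathbb C)$$
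preserves Hodge types and intertwines the two involutions.

Lemma 6.1 applies to $F$, by Proposition 5.1. It also applies to the fixed locus $X^{[n]}$ of $\iota^{[2n]}$. Indeed, the odd Chern characters of $X^{[n]}$ vanish by the same Riemann–Roch computation, and its cohomology has type $(p,p)$ by [GS]. So $F$ and $X^{[n]}$ have the same Betti numbers. ∎

In particular $\chi_y(M)=2\chi_y(X^{[n]})$ whenever $M$ is smooth. This refines the formula of [BW] and extends it to all ranks congruent to 2 modulo 4.

## 7. Comparison with Hilbert schemes

Let $n\ge2$, and let $Z$ be a Calabi–Yau manifold of dimension $2n$. Let $T(Z)\subset H^{2n}(Z,\mathbb Q)$ be the smallest sub-Hodge structure whose complexification contains $H^{2n,0}$. It is irreducible, and the cup product is nondegenerate on it.

The Lie algebra of the Hodge group of $T(Z)$ is a Hodge structure of weight zero. Let $\mathrm{lev}(Z)$ be the largest $p$ for which it has a nonzero component of type $(p,-p)$.

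We use the following standard facts on a polarizable variation of Hodge structure over a connected manifold ([De, §7], [An]). Under parallel transport, the Hodge groups at very general points coincide and contain the Hodge groups at all other points. In particular, monodromy normalizes the very general Hodge group. Its Lie algebra, and any sub-Hodge structure at a very general point, extend to variations on the universal cover.

It follows that in a smooth projective family over a connected manifold, $\mathrm{lev}$ attains its maximum at every very general point.

**Lemma 7.1.** *If $Z$ is rationally dominated by a product of varieties $Z_i$ of dimension at most $d$, then $\mathrm{lev}(Z)\le d$.*

*Proof.* We may take the $Z_i$ smooth and projective. Pullback is nonzero on $H^{2n,0}(Z)$, so it embeds $T(Z)$ in $\bigotimes_i H^*(Z_i,\mathbb Q)$. The Lie algebra in question is then a subquotient of $\bigoplus_{i,j}\mathrm{End}\,H^j(Z_i,\mathbb Q)$. All Hodge types $(p,-p)$ in this sum have $|p|\le d$. ∎

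**Lemma 7.2.** *For very general $t\in\mathcal P^\circ$ we have $\mathrm{lev}(M_t)\ge2n-1$.*

*Proof.* Since $\mathcal P^\circ$ is connected, it suffices to work over the complement of $\ell^\perp$ in a small ball around the point $t_0$ of Proposition 4.1. Take $t$ very general there, and put $V=H^{2n}(M_t,\mathbb Q)$. Let $\mathfrak g\subset\mathfrak{so}(V)=\bigwedge^2V$ be the Lie algebra of its Hodge group.

By the Picard–Lefschetz formula, the monodromy is the reflection in the vanishing cycle $\delta$, where $\delta^2=\pm2$. This reflection normalizes $\mathfrak g$. Decomposing into eigenspaces gives
$$\mathfrak g=\mathfrak g^+\oplus(\delta\wedge V'),\qquad \mathfrak g^+\subset{\textstyle\bigwedge^2}\delta^\perp,\quad V'\subset\delta^\perp .$$
Put $V''=\mathbb Q\delta\oplus V'$. For $x,y\in V'$ we have $[\delta\wedge x,\delta\wedge y]=\pm2\,x\wedge y$. Hence $\bigwedge^2V''\subset\mathfrak g$.

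The algebra $\mathfrak g^+$ kills $\delta$ and preserves $V'$, while $\delta\wedge V'$ maps $V$ into $V''$. So $V''$ is $\mathfrak g$-stable, that is, a sub-Hodge structure. It extends to a subvariation containing $\delta$. By (2), $\delta$ pairs nontrivially with the volume form, so this subvariation contains $H^{2n,0}$.

Thus $T=T(M_t)$ lies in $V''$. The Hodge group of $T$ therefore has Lie algebra $\mathfrak{so}(T)=\bigwedge^2T$.

Suppose $T^{2n-1,1}=0$. By Griffiths transversality, the line $H^{2n,0}$ would be flat, hence an eigenline of the reflection. But it is not orthogonal to $\delta$, by (2). Nor is it spanned by $\delta$, since it is isotropic. So $T^{2n-1,1}\ne0$, and $T^{2n,0}\wedge T^{2n-1,1}$ is a nonzero subspace of $\mathfrak{so}(T)_{\mathbb C}$ of type $(2n-1,1-2n)$. ∎

*Proof of Theorem B(4).* The first assertion follows from Lemmas 7.1 and 7.2.

The Kuranishi space of a Calabi–Yau manifold $Z$ is smooth, by the Bogomolov–Tian–Todorov theorem. Its Kuranishi family is projective, since $h^{2,0}(Z)=0$. By openness of versality, the very general value of $\mathrm{lev}$ on this family is a deformation invariant of $Z$. For every smooth $M$, this value is at least $2n-1\ge3$, by Lemma 7.2.

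Now let $Z$ be the universal cover of the Hilbert scheme of $n$ points on an Enriques surface. It is rationally dominated by the $n$-th power of the K3 cover, so $\mathrm{lev}(Z)\le2$. Every small deformation of $Z$ has the same form, by [Ha, Theorem 1.1] and [Fa]. So the invariant is at most $2$ for $Z$, and $Z$ is not deformation equivalent to $M$. ∎
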